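\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ais}{Ais}
\newcommand{\rMod}[1]{\mathrm{Mod}\text{-}#1}
\newcommand{\lMod}[1]{#1\text{-}\mathrm{Mod}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
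\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Silting modules over algebras over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Angeleri H\"ugel and Hrbek parametrized the silting classes over a commutative ring $R$ by Gabriel filters of finite type, or equivalently, by Thomason subsets of $\Spec R$. We extend this from $R$ to an arbitrary $R$-algebra. The Thomason subsets are replaced by certain families of torsion classes over the fibres of the algebra, and the same description applies to all compactly generated t-structures. As an application, we show that every noetherian algebra is compatible, which answers a question of Iyama and Kimura.
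\end{abstract}
\maketitle

\section{Introduction}
A silting module in the sense of \cite{AMV} is determined, up to equivalence, by the torsion class it generates, called its silting class. Angeleri H\"ugel and Hrbek proved that the silting classes over a commutative ring $R$ are in bijection with the Gabriel filters of finite type \cite[Theorem 4.7]{AH}. Such a filter amounts to a Thomason subset of $\Spec R$, that is, a union of sets which are constructible and closed under specialization. The theorem was later extended to complexes: Hrbek \cite{H} classified all compactly generated t-structures in $\DD(R)$, after the noetherian case had been settled in \cite{AJS}.

Less is known when $R$ is replaced by an $R$-algebra $\Lambda$. For a module-finite algebra over a noetherian ring, Iyama and Kimura \cite{IK} showed that a torsion class of finitely generated modules is determined by its restrictions to the fibres $\Lambda\otimes_R\kappa(\p)$, and that these restrictions satisfy a compatibility condition. They asked for which algebras every compatible family arises in this way \cite[Question 1.11]{IK}. They proved that this holds when $R$ is semilocal of dimension one \cite{IK}, for Dynkin quivers \cite{IK,IK3}, and for extended Dynkin quivers over certain rings of small dimension \cite{IK2}. For Dynkin quivers over noetherian rings, the thick subcategories of perfect complexes were classified by Antieau and Stevenson \cite{AS}, and the compactly generated t-structures by Sabatini \cite{S}.

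Here we treat an arbitrary algebra $\Lambda$ over an arbitrary commutative ring $R$, with no finiteness or flatness assumption. We call a family of torsion classes over the fibres a Thomason family if it is a join of families which are constructible and compatible. Our main result states that restriction to the fibres gives a bijection between the silting classes over $\Lambda$ and the Thomason families (Theorem~\ref{main}). This reduces the classification to algebras over fields and the specialization maps between them. For $\Lambda=R$ it is the theorem of \cite{AH}. We deduce it from the corresponding bijection for all compactly generated t-structures (Theorem~\ref{derived}), which contains the classification in \cite{H} and also covers bounded silting complexes (Corollary~\ref{bounded}). For Dynkin quivers the answer is combinatorial, and it removes the noetherian hypothesis from the classifications mentioned above (Corollary~\ref{dynkin}).

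Over a noetherian ring, every subset closed under specialization is a Thomason subset. We prove the analogue for noetherian algebras: every compatible family is a Thomason family (Theorem~\ref{noeth}). So the answer to the question of Iyama and Kimura is that \emph{all} noetherian algebras have the property.

Section 2 shows that a compactly generated aisle is determined by its fibres. Section 3 decides which families of fibres occur; the main step is the extension of a compact object across a hypersurface in Proposition~\ref{extension}. Silting classes are classified in Section 4, and Section 5 deals with noetherian algebras.

\section{Aisles and their fibres}
Throughout, $R$ is a commutative ring and $\kappa(\p)$ is the residue field at $\p\in\Spec R$. In this section and the next, $A$ is a dg $R$-algebra which is K-flat over $R$, and $\DD(A)$ is the derived category of left dg $A$-modules, graded cohomologically. An undecorated $\otimes$ stands for $\otimes^{\mathbf L}_R$. For $X,Y\in\DD(A)$ and $C\in\DD(R)$ we regard $\RHom(X,Y)$ as an object of $\DD(R)$, and we have
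\begin{align*}
\RHom(X\otimes C,Y)&\cong\RHom_R(C,\RHom(X,Y)),\\
\RHom(X,Y\otimes C)&\cong\RHom(X,Y)\otimes C\quad\text{if $X$ is compact.}
\end{align*}
For $s\in R$ we put $Y_s=Y\otimes R_s$, and we call $Y$ \emph{$s$-torsion} if $Y_s=0$. Thus $\Hom(X,Y_s)\cong\Hom(X,Y)_s$ for compact $X$.

Given a set $\cS$ of compact objects, let $\gen{\cS}$ be the smallest subcategory which contains $\cS$ and is closed under coproducts, extensions and $[1]$. Subcategories of this form are called \emph{compactly generated aisles}. We write $\cU^\perp=\{Y\mid\Hom(\cU,Y)=0\}$. The following facts are standard.

\begin{lemma}\label{basic}
Let $\cU=\gen{\cS}$ be a compactly generated aisle.
\begin{enumerate}
\item Every object $X$ lies in a triangle $U\to X\to Y\to U[1]$ with $U\in\cU$ and $Y\in\cU^\perp$. In particular, $X\in\cU$ if and only if $\Hom(X,\cU^\perp)=0$.
\item Every map from a compact object to an object of $\cU$ factors through a finite iterated extension of objects $S[i]$ with $S\in\cS$ and $i\ge0$.
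\item We have $\cU\otimes\DD^{\le0}(R)\subseteq\cU$. Moreover, $\cU^\perp\otimes F\subseteq\cU^\perp$ for every bounded complex $F$ of flat $R$-modules in degrees $\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) See \cite[Appendix]{AJSo}. The object $Y$ is the homotopy colimit of a sequence $X=X_0\to X_1\to\cdots$ with triangles $P_n\to X_n\to X_{n+1}\to P_n[1]$, where each $P_n$ is a coproduct of objects $S[i]$ with $i\ge0$.

(2) We argue as in \cite[Lemma 2.3]{N}. If $X\in\cU$, then $Y=0$, so a map $f\colon C\to X$ from a compact object vanishes in some $X_n$. If $n=0$ there is nothing to prove. Otherwise, by induction on $n$, the map $C\to X_1$ factors through a finite extension $G_1$ of the required kind. The map $G_1\to P_0[1]$ factors through $P'[1]$ for a finite subcoproduct $P'$ of $P_0$. This gives a triangle $P'\to G\to G_1\to P'[1]$ and a map $G\to X$ over $G_1\to X_1$. The map $C\to G_1$ lifts to $G$, and the composite $C\to G\to X$ differs from $f$ by a map factoring through a finite subcoproduct $P''$ of $P_0$. So $f$ factors through $G\oplus P''$.

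(3) The first claim holds because $\DD^{\le0}(R)=\gen R$. The second holds because $Y\in\cU^\perp$ if and only if $\RHom(S,Y)\in\DD^{>0}(R)$ for all $S\in\cS$.
\end{proof}

The \emph{fibre} of $A$ at $\p$ is $A|_\p=A\otimes_R\kappa(\p)$. The fibre of $X\in\DD(A)$ is the object $X|_\p=X\otimes\kappa(\p)$ of $\DD(A|_\p)$, and the fibre of $\cU=\gen\cS$ is the aisle
\[\cU|_\p=\gen{\,S|_\p\mid S\in\cS\,}\subseteq\DD(A|_\p).\]
It contains $U|_\p$ for every $U\in\cU$, so it does not depend on $\cS$. By Lemma~\ref{basic}(3), restriction of scalars sends $\cU|_\p$ into $\cU$.

For a finite sequence $\mathbf x=x_1,\dots,x_r$ in $R$, let $K(\mathbf x)$ be the Koszul complex, placed in degrees $\le0$. The fibre of $X\otimes K(\mathbf x)$ at $\p$ vanishes if $\p\notin V(\mathbf x)$. Otherwise it is the direct sum of $X|_\p$ and of positive shifts of $X|_\p$. We also use the complex
\[\check C(\mathbf x)=\bigotimes_i\,(R\to R_{x_i})=\varinjlim_n\Hom_R(K(\mathbf x^n),R),\qquad \mathbf x^n=x_1^n,\dots,x_r^n,\]
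which consists of flat modules in degrees $\ge0$.

A \emph{piece} is a pair $w=(\mathbf x;t)$ with $t\in R$, and we put $|w|=V(\mathbf x)\cap D(t)$. The sets $|w|$ form a basis of the \emph{constructible topology} on $\Spec R$. This topology is compact, the Zariski closed sets are closed in it, and the constructible sets are both open and closed. We say that $Y\in\DD(A)$ \emph{lives on $w$} if $Y$ is $x_i$-torsion for all $i$ and $t$ acts invertibly on $Y$.

The next two lemmas adapt the spreading out technique familiar from \cite{T}.

\begin{lemma}\label{spread}
Let $\cU$ be a compactly generated aisle and $X$ a compact object with $X|_\p\in\cU|_\p$. Then there is a piece $w$ with $\p\in|w|$ such that
\begin{enumerate}
\item $X|_\q\in\cU|_\q$ for all $\q\in|w|$,
\item $\Hom(X,Y)=0$ for all $Y\in\cU^\perp$ living on $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $X\otimes\kappa(\p)\in\cU$, the canonical map $X\to X\otimes\kappa(\p)$ factors through a compact object $G\in\cU$. The field $\kappa(\p)$ is the direct limit of the rings $S=(R/(\mathbf x))_t$, where $w=(\mathbf x;t)$ runs through the pieces with $\p\in|w|$. For compact $C$, the functor $\Hom(C,X\otimes-)\cong H^0(\RHom(C,X)\otimes-)$ commutes with direct limits of $R$-modules. Using this for $C=G$ and $C=X$, we find $w$ such that the canonical map $X\to X\otimes S$ factors through $G$. By adjunction, $X\otimes S$ is a direct summand of $G\otimes S$ in $\DD(A\otimes_RS)$. Base change along $S\to\kappa(\q)$ gives (1).

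It also follows that $X\otimes N$ is a summand of $G\otimes N\in\cU$ for every $S$-module $N$. The cohomology modules of $K(\mathbf x^n)_t$ have finite filtrations by $S$-modules, so $X\otimes K(\mathbf x^n)_t\in\cU$ for all $n$. Let $Y\in\cU^\perp$ live on $w$, and put $H=\RHom(X,Y)$. As $t$ acts invertibly on $H$, we get
\[\RHom_R(K(\mathbf x^n),H)\cong\RHom(X\otimes K(\mathbf x^n)_t,Y)\in\DD^{>0}(R).\]
In the limit, $H\otimes\check C(\mathbf x)\in\DD^{>0}(R)$. But $Y\otimes\check C(\mathbf x)\cong Y$ and $X$ is compact, so $H\otimes\check C(\mathbf x)\cong H$. This proves (2).
\end{proof}

\begin{lemma}\label{patch}
Let $\cU$ be a compactly generated aisle, $X\in\DD(A)$ and $s,c\in R$. Let $w_1,\dots,w_m$ be pieces with $V(s)\subseteq\bigcup_j|w_j|$, and assume that $c$ annihilates $\Hom(X,Y)$ whenever $Y\in\cU^\perp$ lives on some $w_j$. Then there is $N\ge1$ such that $c^N$ annihilates $\Hom(X,Y)$ for all $s$-torsion objects $Y\in\cU^\perp$.
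\end{lemma}
\begin{proof}
Let $z_1,\dots,z_n$ be all the ring elements occurring in the $w_j$, and let $Y\in\cU^\perp$ be $s$-torsion. The triangles $\check C(z_i)\to R\to R_{z_i}\to\check C(z_i)[1]$ show that $Y$ is an iterated extension of the $2^n$ objects
\[Y_J=Y\otimes\bigotimes_{i\in J}\check C(z_i)\otimes\bigotimes_{i\notin J}R_{z_i},\qquad J\subseteq\{1,\dots,n\}.\]
They lie in $\cU^\perp$ by Lemma~\ref{basic}(3). On the cohomology of $Y_J$, the element $z=\prod_{i\notin J}z_i$ acts invertibly, while each element of the ideal $I=(s,z_i\mid i\in J)$ acts locally nilpotently. If $Y_J\ne0$, there is therefore a prime $\q\supseteq I$ with $z\notin\q$. Then $J=\{i\mid z_i\in\q\}$, and $\q\in|w_j|$ for some $j$. Hence $Y_J$ lives on $w_j$, and we can take $N=2^n$.
\end{proof}

We obtain a fibrewise criterion for membership in an aisle. Over noetherian rings, related criteria are given in \cite{IK} for torsion classes and in \cite{AS,BIKP} for localizing subcategories.

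\begin{proposition}\label{detect}
Let $\cU,\cU'$ be compactly generated aisles and $X$ a compact object.
\begin{enumerate}
\item If $s\in R$ and $X|_\q\in\cU|_\q$ for all $\q\in V(s)$, then $\Hom(X,Y)=0$ for all $s$-torsion objects $Y\in\cU^\perp$.
\item $X\in\cU$ if and only if $X|_\p\in\cU|_\p$ for all $\p$.
\item $\cU'\subseteq\cU$ if and only if $\cU'|_\p\subseteq\cU|_\p$ for all $\p$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), cover $V(s)$ by finitely many pieces given by Lemma~\ref{spread}, and apply Lemma~\ref{patch} with $c=1$. The case $s=0$ gives (2), and (3) follows.
\end{proof}

\section{Thomason families and t-structures}
We now determine which families of aisles occur as fibres. A \emph{family} $\cX=(\cX^\p)_{\p\in\Spec R}$ consists of compactly generated aisles $\cX^\p\subseteq\DD(A|_\p)$. Families are ordered by inclusion at every prime. The join of a set of families is given at $\p$ by the aisle generated by their components at $\p$.

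\begin{definition}\label{families}
Given a family $\cX$ and a compact object $X\in\DD(A)$, put
\[\Omega(X)=\{\p\in\Spec R\mid X|_\p\in\cX^\p\}.\]
We call $X$ \emph{admissible} if $\Omega(X)=\Spec R$. The family $\cX$ is said to be
\begin{enumerate}
\item \emph{compatible} if $\cX^\p\subseteq\gen{\,X|_\p\mid X\text{ compact},\ \q\in\Omega(X)\,}$ whenever $\p\subseteq\q$, the case $\p=\q$ included;
\item \emph{constructible} if there are constructible sets $W_1,\dots,W_m$ covering $\Spec R$ and compact objects $X_1,\dots,X_m$ such that $\cX^\p=\gen{X_i|_\p}$ for all $\p\in W_i$;
\item a \emph{Thomason family} if it is a join of compatible constructible families;
\item \emph{open} if all sets $\Omega(X)$ are open in the constructible topology.
\end{enumerate}
\end{definition}

Condition (1) is modelled on the compatibility condition of \cite{IK}. We write $\cU_\cX$ for the aisle generated by the admissible objects. Clearly $\cU_\cX|_\p\subseteq\cX^\p$ for all $\p$, so every compact object of $\cU_\cX$ is admissible. The problem is to construct enough admissible objects, although compatibility only controls an object at two primes at a time.

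\begin{proposition}\label{extension}
Let $\cX$ be a compatible family and $\cU=\cU_\cX$. Let $w=(\mathbf x;s)$ be a piece such that $\cU|_\q=\cX^\q$ for all $\q\in V(\mathbf x)\cap V(s)$. If $X$ is a compact object with $|w|\subseteq\Omega(X)$, then $X|_\p\in\cU|_\p$ for all $\p\in|w|$.
\end{proposition}
\begin{proof}
After replacing $X$ by $X\otimes K(\mathbf x)$, we can assume that $D(s)\subseteq\Omega(X)$ and that $X|_\q=0$ for $\q\notin V(\mathbf x)$. It is enough to find an admissible object $Z$ with
\begin{equation}\label{goal}
Z_s\cong X_s\oplus X_s[1],
\end{equation}
for then $X|_\p$ is a summand of $Z|_\p\in\cU|_\p$ for all $\p\in D(s)$. The passage from $X$ to $X\oplus X[1]$ is the device used in the localization theorem of Thomason and Trobaugh, see \cite{N}.

Let $\cN\subseteq\cU$ be the aisle generated by the objects $G\otimes K(s)$ with $G$ admissible. Its objects are $s$-torsion, and $\cN|_\q=\cU|_\q$ for $\q\in V(s)$. Let $\cY$ be the class of $s$-torsion objects in $\cN^\perp$.

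\smallskip
{\bf Step I:} There is $n\ge1$ such that $s^n\Hom(X,Y)=0$ for all $Y\in\cY$.

Fix $\q\in V(s)$. We claim that some multiple $s^k\,\mathrm{id}_X$ factors through a compact object $G$ with $G|_\q\in\cN|_\q$. If $\q\notin V(\mathbf x)$, take $G=X$. Otherwise $\cN|_\q=\cX^\q$, and we consider the aisle $\cW$ generated by all compact objects $G$ with $\q\in\Omega(G)$.

We have $X|_\p\in\cW|_\p$ for every $\p\in D(s)$. If $\p\subseteq\q$, this follows from $X|_\p\in\cX^\p$ and compatibility. If not, pick $a\in\p\setminus\q$. Then $X\otimes K(a)$ has zero fibre at $\q$, so it lies in $\cW$, and $X|_\p$ is a summand of its fibre at $\p$.

By Proposition~\ref{detect}(2) for the $R_s$-algebra $A_s$, the object $X_s$ lies in the aisle generated by the $G_s$ with $G\in\cW$ compact. Hence $X_s\in\cW$ by Lemma~\ref{basic}(3), and the map $X\to X_s$ factors through a compact object $G\in\cW$. Clearing denominators in $\Hom(G,X)_s$ and $\Hom(X,X)_s$, we see that some $s^k\,\mathrm{id}_X$ factors through $G$. As $G|_\q\in\cX^\q$, the claim is proved.

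By Lemma~\ref{spread}(2) applied to $G$ and $\cN$, the prime $\q$ lies in a piece such that $s^k\Hom(X,Y)=0$ for all $Y\in\cN^\perp$ living on it. Finitely many such pieces cover $V(s)$, and Lemma~\ref{patch} applies.

\smallskip
{\bf Step II:} There is a compact object $Z$ satisfying \eqref{goal} such that $Z[m]$ is admissible for some $m\ge0$.

Let $\cL$ be the aisle generated by all shifts, positive and negative, of the generators of $\cN$. It is a localizing subcategory consisting of $s$-torsion objects. Let $L\colon\DD(A)\to\cL^\perp$ be the associated localization functor, which is exact and $R$-linear with kernel $\cL$. Put $Y=LX$, and consider the triangle
\[U\longrightarrow X\xrightarrow{\ \pi\ }Y\longrightarrow U[1],\qquad U\in\cL.\]
Put $E=\End(Y)\cong\Hom(X,Y)$. All shifts of $Y\otimes\check C(s)$ lie in $\cY$ by Lemma~\ref{basic}(3). So Step I and the exact sequence
\[\Hom(X,Y\otimes\check C(s))\to E\to E_s\to\Hom(X,Y\otimes\check C(s)[1])\]
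show that $s^n$ annihilates the kernel and the cokernel of $E\to E_s$. As $s^nE_s=E_s$, this map is surjective. Choose $\alpha\in E$ with image $s^{-n}$, and set $e=s^n\alpha$. Then $s^n(1-e)=0$, and hence $e(1-e)=0$. So $e$ is an idempotent, and $s$ acts invertibly on the summand $Y'$ of $Y$ which is the image of $e$.

The composite of $(1-e)\pi$ with $Y\to U[1]$ factors through a map $X\to G$ with $G\in\cL$ compact. Complete the latter to a triangle $X'\xrightarrow{\gamma}X\to G\to X'[1]$. Then $(1-e)\pi\gamma=\pi\beta$ for some $\beta\colon X'\to X$. Let $Z$ be the cone of $\beta$, which is compact. The maps $\pi_s$ and $\gamma_s$ are invertible and $(1-e)_s=0$. So $\beta_s=0$, which gives \eqref{goal}.

Further, $L\gamma$ is invertible and $L\beta=(1-e)L\gamma$, so $LZ\cong Y'\oplus Y'[1]$. Thus $s$ acts invertibly on $LZ$, which means that $Z\otimes K(s)\in\cL$. Applying Lemma~\ref{basic}(2) to the identity of this compact object, we find $m\ge0$ with $Z[m]\otimes K(s)\in\cN$. It follows that $V(s)\subseteq\Omega(Z[m])$. By \eqref{goal} we also have $D(s)\subseteq\Omega(Z[m])$.

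\smallskip
{\bf Step III:} One can take $m=0$.

Choose $Z$ as in Step II with $m$ minimal, and suppose $m>0$. Put $P=Z[m-1]$. Then $D(s)\subseteq\Omega(P)$. Since $P[1]$ is admissible, Proposition~\ref{detect}(1) for the aisle $\cN$ gives $\Hom(P[1],\cY)=0$. By \eqref{goal} and compactness, some multiple $s^k\,\mathrm{id}_P$ factors through $X[m-1]\oplus X[m]$. As $\cY$ is closed under negative shifts, Step I yields $l$ with $s^l\Hom(P,\cY)=0$.

Consider the morphism of triangles
\[\begin{CD}
P @>{s}>> P @>{\iota}>> P\otimes K(s) @>{\partial}>> P[1]\\
@| @VV{s^l}V @VV{j}V @|\\
P @>{s^{l+1}}>> P @>>> P\otimes K(s^{l+1}) @>>> P[1]
\end{CD}\]
and a triangle $N\to P\otimes K(s^{l+1})\xrightarrow{\rho}N'\to N[1]$ with $N\in\cN$ and $N'\in\cN^\perp$. Its first two terms are $s$-torsion, so $N'\in\cY$. Now $\rho j\iota\in s^l\Hom(P,N')=0$. Hence $\rho j$ factors through $P[1]$, and is therefore zero. So $j$ factors through $N$, and thus through a compact object $G\in\cN$. By the diagram, $\partial$ factors through a map $h\colon G\to P[1]$. Complete it to a triangle
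\[P\xrightarrow{\ i\ }M\longrightarrow G\xrightarrow{\ h\ }P[1].\]
Since $i[1]\circ\partial=0$, the map $i$ factors through $s\colon P\to P$. For $\q\in V(s)$ this gives $i|_\q=0$, so $M|_\q$ is a summand of $G|_\q\in\cX^\q$. On the other hand $M_s\cong P_s$, so $D(s)\subseteq\Omega(M)$. Thus $M$ is admissible. Since $M[1-m]$ satisfies \eqref{goal}, this contradicts the minimality of $m$.
\end{proof}

\begin{theorem}\label{derived}
Let $R$ be a commutative ring and $A$ a K-flat dg $R$-algebra. The assignments $\cU\mapsto(\cU|_\p)_\p$ and $\cX\mapsto\cU_\cX$ are mutually inverse order isomorphisms between
\begin{enumerate}
\item[(i)] compactly generated aisles in $\DD(A)$,
\item[(ii)] Thomason families of aisles.
\end{enumerate}
The aisles generated by a single compact object correspond to the compatible constructible families. Every Thomason family is compatible and open, and the converse holds if $\Spec R$ is a noetherian space.
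\end{theorem}
\begin{proof}
The family of fibres of an aisle $\gen\cS$ is compatible by definition, and it is open by Lemma~\ref{spread}(1). It is the join of the families of fibres of the aisles $\gen S$ with $S\in\cS$, so it is a Thomason family. By Proposition~\ref{detect}, passing to fibres is an order embedding with left inverse $\cX\mapsto\cU_\cX$.

Now let $\cX$ be compatible, and assume that
\begin{enumerate}
\item[(a)] $\cX$ is constructible, or
\item[(b)] $\cX$ is open and $\Spec R$ is noetherian.
\end{enumerate}
Put $\cU=\cU_\cX$. We show that $\Phi=\{\p\mid\cU|_\p\ne\cX^\p\}$ is empty.

In case (a), take $W_i$ and $X_i$ as in Definition~\ref{families}. Lemma~\ref{spread}(1) for the aisles $\gen{X_i}$ shows that $\cX$ is open. The same lemma for $\cU$ shows that each set $\Phi\cap W_i=\{\p\in W_i\mid X_i|_\p\notin\cU|_\p\}$ is closed in the constructible topology. So $\Phi$ is closed, and by compactness every chain in $\Phi$ has an upper bound in $\Phi$. In case (b), the primes satisfy the ascending chain condition.

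Suppose that $\Phi\ne\emptyset$. In both cases it has a maximal element $\p$. Compatibility for the pair $\p\subseteq\p$ gives a compact object $X$ with $\p\in\Omega(X)$ and $X|_\p\notin\cU|_\p$. As $\cX$ is open, there is a piece $w=(\mathbf x;s)$ with $\p\in|w|\subseteq\Omega(X)$. By maximality, $\Phi\cap V(\p)\cap V(s)=\emptyset$. Adding finitely many elements of $\p$ to $\mathbf x$, we can arrange that
\[\Phi\cap V(\mathbf x)\cap V(s)=\emptyset.\]
Indeed, in case (a) this follows from compactness, and in case (b) we can achieve $V(\mathbf x)=V(\p)$. Proposition~\ref{extension} now gives $X|_\p\in\cU|_\p$, a contradiction.

So $\cX$ is the family of fibres of $\cU$. Case (b) proves the last assertion. Case (a) shows that all Thomason families occur, since passing to fibres preserves joins.

Finally, in case (a), let $\p\in W_i$. By Lemma~\ref{basic}(2) there is an admissible object $G$ with $X_i|_\p\in\gen{G|_\p}$, and by Lemma~\ref{spread}(1) the same $G$ works in a constructible neighbourhood of $\p$. By compactness, finitely many such objects suffice for all $i$ and $\p$. Their direct sum generates an aisle with the same fibres as $\cU$, hence it generates $\cU$.
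\end{proof}

\section{Silting classes over algebras}
From now on, $\Lambda$ is an arbitrary $R$-algebra. For a left $\Lambda$-module $M$ we denote the underived fibres by
\[\Lambda(\p)=\Lambda\otimes_R\kappa(\p),\qquad M(\p)=M\otimes_R\kappa(\p).\]
We begin with the non-commutative counterpart of divisibility with respect to a Gabriel filter.

\begin{reminder}\label{reminder}
Let $B$ be a ring. For a map $\sigma$ between projective right $B$-modules, let $\cD_\sigma$ be the class of modules $X$ for which $\Hom_B(\sigma,X)$ is onto. A module is \emph{silting} if it is the cokernel of such a map $\sigma$ and generates precisely the modules in $\cD_\sigma$. In this case $\cD_\sigma$ is a \emph{silting class}. By a theorem of Marks and \v S\v tov\'\i\v cek \cite{MS}, see also \cite[Theorem 3.1]{AH}, the silting classes are exactly the intersections of classes $\cD_\sigma$ with $\sigma$ a map between finitely generated projective modules.

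For a set $\cS$ of finitely presented left $B$-modules, let $\gen\cS$ be the smallest torsion class in $\lMod B$ containing $\cS$. Let $\tors B$ be the set of torsion classes of this form. For $\cT=\gen\cS$ put
\[\Div\cT=\{X\in\rMod B\mid X\otimes_BM=0\text{ for all }M\in\cT\},\]
where it suffices to test $M\in\cS$. Then \emph{$\cT\mapsto\Div\cT$ is an order reversing bijection from $\tors B$ to the silting classes in $\rMod B$}, cf.\ \cite[Section 3]{AH}. Indeed, if $\sigma$ is a map between finitely generated projectives and $\sigma^*=\Hom_B(\sigma,B)$, then $\cD_\sigma=\Div\gen{\Coker\sigma^*}$, and every finitely presented left module has the form $\Coker\sigma^*$. Moreover, a left module $Y$ satisfies $\Hom_B(\cT,Y)=0$ if and only if its character module lies in $\Div\cT$, so $\Div\cT$ determines $\cT$.
\end{reminder}

For $\cT=\gen\cS\in\tors\Lambda$ we put
\[\cT(\p)=\cT\cap\lMod{\Lambda(\p)}=\gen{\,M(\p)\mid M\in\cS\,}\in\tors\Lambda(\p).\]
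Then $\Div\cT(\p)=\Div\cT\cap\rMod{\Lambda(\p)}$.

\begin{definition}\label{modfamilies}
Let $\cX\in\prod_\p\tors\Lambda(\p)$. For a finitely presented left $\Lambda$-module $M$, put $\Omega(M)=\{\p\mid M(\p)\in\cX^\p\}$. We say that $\cX$ is \emph{compatible} if
\[\cX^\p\subseteq\gen{\,M(\p)\mid M\text{ finitely presented},\ \q\in\Omega(M)\,}\quad\text{whenever }\p\subseteq\q.\]
It is \emph{constructible} if $\Spec R$ is covered by finitely many constructible sets $W_i$ such that $\cX^\p=\gen{M_i(\p)}$ for all $\p\in W_i$, with $M_i$ finitely presented. A \emph{Thomason family} is a join of compatible constructible families. Finally, $\cX$ is \emph{open} if all sets $\Omega(M)$ are open in the constructible topology.
\end{definition}

The link with Section 3 is the construction of Happel, Reiten and Smal\o{} \cite{HRS}. Let $B$ be a dg algebra concentrated in degrees $\le0$. The standard t-structure on $\DD(B)$ has aisle $\DD^{\le0}=\gen B$ and heart $\lMod{H^0(B)}$. For a finitely presented $H^0(B)$-module $M$, let $P_M$ be the cone of a map $B^a\to B^b$ inducing a presentation of $M$. It is a compact object of $\DD^{\le0}$ with $H^0(P_M)\cong M$.

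\begin{lemma}\label{hrs}
The assignment $\cT\mapsto\widetilde\cT=\{X\in\DD^{\le0}\mid H^0(X)\in\cT\}$ is an order isomorphism from $\tors H^0(B)$ to the compactly generated aisles $\cU$ with $\DD^{\le-1}\subseteq\cU\subseteq\DD^{\le0}$. It sends $\gen\cS$ to $\gen{\,B[1],P_M\mid M\in\cS\,}$.
\end{lemma}
\begin{proof}
Let $\cU$ be generated by $B[1]$ and compact objects $X_i\in\DD^{\le0}$. On the heart, the functor $\Hom(H^0(X_i),-)\cong\Hom(X_i,-)$ commutes with direct limits, so $H^0(X_i)$ is finitely presented. Let $\cT$ be the torsion class generated by these modules. Clearly $\cU\subseteq\widetilde\cT$. Since $\DD^{\le-1}\subseteq\cU$, the modules lying in $\cU$ form a torsion class which contains all $H^0(X_i)$, and it follows that $\widetilde\cT\subseteq\cU$. Thus $\cU=\widetilde\cT$, which implies all the assertions.
\end{proof}

We fix a quasi-isomorphism of dg $R$-algebras $A\to\Lambda$, where $A$ consists of flat $R$-modules in degrees $\le0$. One can take a semi-free resolution, or $A=\Lambda$ if $\Lambda$ is flat. Then $\DD(A)\simeq\DD(\Lambda)$ and $H^0(A|_\p)=\Lambda(\p)$. Note that $P_M|_\p$ is a choice of $P_{M(\p)}$.

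\begin{theorem}\label{main}
Let $R$ be a commutative ring and $\Lambda$ an $R$-algebra. Restriction to the fibres gives an order reversing bijection between
\begin{enumerate}
\item[(i)] silting classes $\cD$ in $\rMod\Lambda$,
\item[(ii)] Thomason families $\cX\in\prod_{\p\in\Spec R}\tors\Lambda(\p)$.
\end{enumerate}
Corresponding $\cD$ and $\cX$ determine each other by the rules
\[\Div\cX^\p=\cD\cap\rMod{\Lambda(\p)},\]
\[\cD=\{X\mid X\otimes_\Lambda M=0\text{ for all finitely presented $M$ with }\Omega(M)=\Spec R\}.\]
Every Thomason family is compatible and open, and the converse holds if $\Spec R$ is a noetherian space.
\end{theorem}
\begin{proof}
By Reminder~\ref{reminder}, we have to study the map $\cT\mapsto(\cT(\p))_\p$ on $\tors\Lambda$. Lemma~\ref{hrs} shows that $\widetilde\cT|_\p=\widetilde{\cT(\p)}$. By Proposition~\ref{detect}, our map is therefore an order embedding, and a finitely presented module $M$ lies in $\cT$ if and only if $M(\p)\in\cT(\p)$ for all $\p$. This gives the two formulas. The family $(\cT(\p))_\p$ is compatible by definition, and it is open by Lemma~\ref{spread}(1) applied to the objects $P_M$. It is a Thomason family, because $\cT$ is a join of classes $\gen M$.

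Conversely, let $\cX$ be a compatible family of torsion classes, and let $\widetilde\cX$ be the family of the aisles $\widetilde{\cX^\p}$. The description of generators in Lemma~\ref{hrs} shows that $\widetilde\cX$ is compatible, and that it is constructible if $\cX$ is.

If $\cX$ is open, then so is $\widetilde\cX$. To see this, let $X$ be compact and $\p\in\Omega(X)$. The $\Lambda(\p)$-module $H^0(X|_\p)$ is finitely presented. Clearing denominators in a presentation, we write it as $M(\p)$ with $M$ finitely presented over $\Lambda$. By Lemmas~\ref{hrs} and~\ref{spread}(1), we have $X|_\q\in\gen{A[1],P_M}|_\q$ for all $\q$ in a constructible neighbourhood $W$ of $\p$. Then $\p\in W\cap\Omega(M)\subseteq\Omega(X)$.

Assume now that $\cX$ is constructible, or that $\cX$ is open and $\Spec R$ is noetherian. By Theorem~\ref{derived}, $\widetilde\cX$ is the family of fibres of an aisle $\cU$, and $\DD^{\le-1}\subseteq\cU\subseteq\DD^{\le0}$ by Proposition~\ref{detect}(3). So $\cU=\widetilde\cT$ for some $\cT\in\tors\Lambda$, and $\cX=(\cT(\p))_\p$. Since our map preserves joins, the theorem follows.
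\end{proof}

\begin{example}
Let $\Lambda=R$. A field has only two torsion classes, so a family $\cX$ amounts to the set $Z=\{\p\mid\cX^\p\ne0\}$. By Nakayama's lemma, $\cX$ is compatible if and only if $Z$ is closed under specialization. It is constructible if and only if $Z$ is, because finitely presented modules have constructible support. Both conditions together say that $Z=V(I)$ for a finitely generated ideal $I$. Hence Thomason families are Thomason subsets $Z$, and the silting class attached to $Z$ consists of the modules $X$ with $XI=X$ for all finitely generated ideals $I$ with $V(I)\subseteq Z$. This is \cite[Theorem 4.7]{AH}.
\end{example}

The equivalence classes of bounded silting complexes of right $\Lambda$-modules are in bijection with the compactly generated aisles $\cU\subseteq\DD(\Lambda)$ such that $\DD^{\le m}\subseteq\cU\subseteq\DD^{\le n}$ for some integers $m\le n$, see \cite{MV} and \cite[Theorem 3.3]{AH2}. So Theorem~\ref{derived} yields the following.

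\begin{corollary}\label{bounded}
The equivalence classes of bounded silting complexes over $\Lambda$ are in bijection with the Thomason families of aisles $\cX$ for which there are integers $m\le n$ with $\DD^{\le m}(A|_\p)\subseteq\cX^\p\subseteq\DD^{\le n}(A|_\p)$ for all $\p$.
\end{corollary}

Let now $Q$ be a Dynkin quiver. By \cite{CB}, there are $\Z Q$-lattices $E_\alpha$, indexed by the positive roots, whose reductions to any field $k$ are the indecomposable $kQ$-modules, and the dimensions of the Hom and Ext spaces between these reductions do not depend on $k$. Let $\cE$ be the set of all shifts of the $E_\alpha$, and write $E_S$ for the base change of $E\in\cE$ to a commutative ring $S$. We write $E\perp F$ if $\Hom(E_k[i],F_k)=0$ for all $i\ge0$. Let $\Ais Q$ be the lattice of subsets of $\cE$ of the form $\{E\mid E\perp F\text{ for all }F\in\mathcal F\}$ with $\mathcal F\subseteq\cE$.

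As $kQ$ is hereditary of finite representation type, every object of $\DD(kQ)$ is a coproduct of objects $E_k$. Therefore $\cU\mapsto\{E\mid E_k\in\cU\}$ identifies the compactly generated aisles of $\DD(kQ)$ with $\Ais Q$, for every field $k$. For noetherian $R$, the next result is due to Sabatini \cite[Theorem A(1)]{S}, and its last assertion to Iyama and Kimura \cite[Theorem 4.1]{IK3}. For the quiver with one vertex it is the classification in \cite{H}.

\begin{corollary}\label{dynkin}
Let $R$ be any commutative ring and $Q$ a Dynkin quiver. The compactly generated aisles in $\DD(RQ)$ are in bijection with the maps $\phi\colon\Spec R\to\Ais Q$ such that $Z_E=\{\p\mid E\in\phi(\p)\}$ is a Thomason subset for every $E\in\cE$. The silting classes correspond to those $\phi$ which take values in the finite interval $\tors kQ$ between $\DD^{\le-1}$ and $\DD^{\le0}$.
\end{corollary}
\begin{proof}
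Given $\phi$, the objects $E_R\otimes K(\mathbf x)$ with $V(\mathbf x)\subseteq Z_E$ generate an aisle with fibres $\phi$. Conversely, let $\phi$ be the family of fibres of an aisle $\cU$. By Lemma~\ref{spread}(1), $Z_E$ is open in the constructible topology. Such a set is a Thomason subset as soon as it is closed under specialization: for $\p\in Z_E$, compactness then gives a finite sequence $\mathbf x$ in $\p$ with $V(\mathbf x)\subseteq Z_E$.

So let $\p\subseteq\q$ and $E\notin\phi(\q)$. There is $F\in\cE$ such that $F_{\kappa(\q)}\in(\cU|_\q)^\perp$ and $E\perp F$ fails. For compact $G\in\cU$, the complex $\RHom(G,F_R)$ is perfect over $R$, and its fibre at $\q$ lies in $\DD^{>0}$. Its localization at $\q$ is then represented by a bounded complex of free modules in positive degrees, so its fibre at $\p$ lies in $\DD^{>0}$ as well. Thus $F_{\kappa(\p)}\in(\cU|_\p)^\perp$ and $E\notin\phi(\p)$. Now apply Theorem~\ref{derived}, Lemma~\ref{hrs} and Reminder~\ref{reminder}.
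\end{proof}

\section{Silting classes over noetherian algebras}
Unless stated otherwise, $\Lambda$ is now a \emph{noetherian algebra}: the ring $R$ is noetherian and $\Lambda$ is finitely generated as an $R$-module. For a left noetherian ring $B$, restriction to finitely generated modules identifies $\tors B$ with the set of torsion classes in $B\text{-}\mathrm{mod}$.

We are going to show that openness follows from compatibility. The reason is that, at a sufficiently general prime, the reductions of all lattices in a given module are degenerations of one and the same module. Semicontinuity of Hom then applies, as in the theory of degenerations over a field \cite{Ri}. It is essential that the element $s$ below does not depend on $M'$.

\begin{lemma}\label{generic}
Assume that $R$ is a domain, and let $M$ be a finitely generated $\Lambda$-module. There is $0\ne s\in R$ such that $M(\q)\in\gen{M'(\q)}$ for all $\q\in D(s)$ and all finitely generated $\Lambda$-modules $M'$ with $M'(0)\cong M(0)$.
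\end{lemma}
\begin{proof}
After inverting a non-zero element, we can assume that $M$ is free over $R$, say of rank $d>0$. Let $a_1,\dots,a_r$ generate $\Lambda$ over $R$, and let $\mathbb A$ be the affine space over $R$ of $r$-tuples of $d\times d$ matrices. The action of the $a_i$ on a basis of $M$ gives a point $m\in\mathbb A(R)$. Let $O$ be the image of the morphism
\[\mathrm{GL}_{d,R}\to\mathbb A,\qquad g\mapsto gmg^{-1},\]
and let $Z$ be its closure. By Chevalley's theorem, $O$ is constructible. The set of primes $\q$ for which the fibre $O_\q$ is dense in $Z_\q$ is constructible by \cite[Proposition 9.5.3]{EGA}. It contains the zero ideal, since $Z$ is irreducible and its generic point lies in $O_0$. So it contains $D(s)$ for some $s\ne0$.

Fix $\q\in D(s)$ and $M'$ as in the statement. Choose a valuation ring $V$ of the fraction field of $R$ which dominates $R_\q$, and let $k$ be its residue field. The quotient $L$ of $M'\otimes_RV$ by its $V$-torsion is free of rank $d$ over $V$, and a basis of $L$ defines a morphism $\Spec V\to\mathbb A$. It sends the generic point into $O$, because $M'(0)\cong M(0)$. Hence it sends the closed point to a point $z\in Z_\q$.

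Let $N$ be a finite dimensional $\Lambda(\q)$-module with $\Hom(M'(\q),N)=0$. For a point $y=(y_1,\dots,y_r)$ of $\mathbb A_\q$ with values in a field $F$, consider the linear equations
\[\varphi y_i=a_i\varphi\quad(1\le i\le r),\qquad\varphi\in\Hom_F(F^d,N\otimes_{\kappa(\q)}F).\]
The points at which they have only the zero solution form an open subset of $\mathbb A_\q$, defined by the non-vanishing of some minor. This subset contains $z$, since $L\otimes_Vk$ is a quotient of $M'(\q)\otimes_{\kappa(\q)}k$. By density, it meets $O_\q$. Over a suitable extension field, a point of $O_\q$ represents the scalar extension of $M(\q)$. Therefore $\Hom(M(\q),N)=0$.

Taking for $N$ the torsionfree quotient of $M(\q)$ with respect to $\gen{M'(\q)}$, we conclude that $N=0$.
\end{proof}

\begin{theorem}\label{noeth}
Let $\Lambda$ be a noetherian algebra. Then every compatible family of torsion classes is a Thomason family. Consequently, there are bijections between
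\begin{enumerate}
\item[(i)] silting classes in $\rMod\Lambda$,
\item[(ii)] cosilting classes in $\lMod\Lambda$,
\item[(iii)] torsion classes in $\Lambda\text{-}\mathrm{mod}$,
\item[(iv)] compatible families in $\prod_{\p\in\Spec R}\tors\Lambda(\p)$.
\end{enumerate}
In the terminology of \cite{IK}, every noetherian algebra is compatible.
\end{theorem}
\begin{proof}
Let $\cX$ be a family and $\p\subseteq\q$. Let $\mathcal R$ be the class of modules isomorphic to $M'(\p)$ for some finitely generated $\Lambda$-module $M'$ with $\q\in\Omega(M')$. Replacing $M'$ by $M'/\p M'$, we can always take $M'$ to be a module over $\bar\Lambda=\Lambda/\p\Lambda$.

We claim that $\mathcal R$ is a torsion class in $\Lambda(\p)\text{-}\mathrm{mod}$. The condition $\q\in\Omega(M')$ is preserved by quotients and extensions. A quotient of $M'(\p)$ is the fibre at $\p$ of the image of $M'$ in it, so $\mathcal R$ is closed under quotients. For finitely generated $\bar\Lambda$-modules $M_1,M_2$ we have
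\[\Ext^1_{\Lambda(\p)}(M_2(\p),M_1(\p))\cong\Ext^1_{\bar\Lambda}(M_2,M_1)\otimes_{R/\p}\kappa(\p).\]
So every extension class on the left lifts to $\bar\Lambda$ after multiplication by a non-zero scalar, which does not change its middle term. This proves the claim. It follows that $\mathcal R$ consists of all finite dimensional modules in the torsion class on the right-hand side of the compatibility condition in Definition~\ref{modfamilies}. In particular, that condition agrees with the one in \cite{IK}.

Now let $\cX$ be compatible, let $M$ be finitely generated, and let $\p\in\Omega(M)$. Apply Lemma~\ref{generic} to the $R/\p$-algebra $\bar\Lambda$ and the module $M/\p M$, and lift the resulting element to $s\in R\setminus\p$. Let $\q\in V(\p)\cap D(s)$. By compatibility and the claim, there is a finitely generated $\bar\Lambda$-module $M'$ with $M'(\p)\cong M(\p)$ and $M'(\q)\in\cX^\q$. Then $M(\q)\in\gen{M'(\q)}\subseteq\cX^\q$. So $\Omega(M)$ contains $V(\p)\cap D(s)$, which is a constructible neighbourhood of $\p$ because $R$ is noetherian.

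Thus $\cX$ is open, and by Theorem~\ref{main} it is a Thomason family. The same theorem gives the bijections between (i), (iii) and (iv). Over a left noetherian ring, (i) and (ii) are in bijection by \cite[Corollary 3.7]{AH}.
\end{proof}

For instance, let $\Lambda$ be any ring whose additive group is finitely generated. A silting class over $\Lambda$ then amounts to an arbitrary choice of a torsion class over $\Lambda/\ell\Lambda$ for each prime number $\ell$, together with a torsion class over $\Lambda\otimes_\Z\mathbb Q$ which is compatible with each of them separately.

Our last example shows that Theorem~\ref{noeth} fails without module-finiteness, even over $\Z$. So openness cannot be omitted from the last assertion of Theorem~\ref{main}.

\begin{example}
Let $R=\Z$, and let $\Lambda=\Z\oplus\bigoplus_\ell\mathbb F_\ell e_\ell$, where $\ell$ runs through the prime numbers and the $e_\ell$ are orthogonal idempotents. Then $\Lambda(0)=\mathbb Q$ and $\Lambda(\ell\Z)=\mathbb F_\ell(1-e_\ell)\times\mathbb F_\ell e_\ell$. Let $\cX^0$ consist of all $\mathbb Q$-vector spaces, and let $\cX^{\ell\Z}$ consist of the $\Lambda(\ell\Z)$-modules annihilated by $e_\ell$. The modules $\Lambda(1-e_\ell)$ show that $\cX$ is compatible. But $\Omega(\Lambda)=\{0\}$ is not open in the constructible topology of $\Spec\Z$. Hence $\cX$ does not come from a silting class.
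\end{example}

\end{document}
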